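\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{card}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy
\title{On the singular part of a de Branges chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{de Branges spaces, canonical systems, exponential type, singular measures, Weyl law.}
\subjclass[2020]{Primary: 46E22, Secondary: 30D15, 34L20}

\begin{abstract}
We study the part of a Hamiltonian which is singular with respect to the exponential type. We describe, up to equivalence of measures, the singular parts compatible with a given growth of the entropy of the spectral measure, or with a given order of the remainder in the Weyl law. For the spectrum $\mathbb Z$, the singular part is carried by sets which can be covered by $(1+o(1))\log\frac1\delta/\log\log\frac1\delta$ intervals of length $\delta$. The constant $1$ is sharp, and singular continuous parts do occur.
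\end{abstract}
\maketitle

\section{Introduction and main results}

A basic problem in the de Branges theory is to recognize the structure of a chain of subspaces from its spectral data. A regular chain is graded by the exponential type, and we ask how irregular this grading can be. For the general theory we refer to \cite{dB,Rem,Rom}.

Let $H$ be a real non-negative $2\times2$ matrix function on $[0,L)$ with $\tr H=1$, and let $Y(t,z)$ solve the canonical system
$$
JY'=zHY,\qquad Y(0,z)=\begin{pmatrix}0\\1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
If $L<\infty$, we write $Y(L,\cdot)^T=(A,B)$ and call the zero set $T$ of $A$ the {\it spectrum}. The restrictions of $H$ to the intervals $[0,t]$ generate a chain of de Branges spaces. By the Krein--de Branges formula, their exponential types are
$$
s(t)=\int_0^t\sqrt{\det H}.
$$
We assume that $\tau=s(L)>0$. Denote by $m$ the image of the Lebesgue measure under $s$, and by $\sigma_H$ the singular part of $m$ on $(0,\tau)$. Thus,
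$$
\sigma_H(X)=\bigl|\{t:\ s(t)\in X,\ \det H(t)=0\}\bigr|,\qquad X\subset(0,\tau).
$$
We call $\sigma_H$ the {\it singular part of the chain}. Its atoms are the types shared by different subspaces, for example, the types of the indivisible intervals. A chain without such atoms is called {\it thin}. For a Krein string, $s$ is the travel time, and $\sigma_H$ records the singular mass and the set where the density vanishes.

Belov and Borichev \cite{BB} raised the question about the regularity of the growth of the type and studied the atoms of $\sigma_H$. For $T=\mathbb Z$ they proved that every atom is a single indivisible interval, and that atoms can be placed at any countable set of types. Here we deal with the whole measure $\sigma_H$.

Given a compact set $E$, let $\cN(E,\delta)$ be the maximal number of its points with mutual distances at least $\delta$. Throughout the paper, $\Omega$ is an increasing unbounded regularly varying function. Set
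$$
d_\Omega(E)=\limsup_{\delta\to0}\frac{\cN(E,\delta)\log\log(1/\delta)}{\Omega(\log(1/\delta))},\qquad
D_\Omega(\sigma)=\inf\,\sup_n d_\Omega(E_n),
$$
where the infimum is taken over the increasing sequences of compact sets whose union carries the measure $\sigma$. If $\Omega(r)=r$, we write just $d$ and $D$. Replacing $d_\Omega$ by the upper box dimension, we get the (upper) packing dimension $\dim_P\sigma$.

\begin{theorem}\label{tZ}
If the spectrum is $\mathbb Z$, then $D(\sigma_H)\le1$. For every $\theta<1$ there exists a system with spectrum $\mathbb Z$ such that $\sigma_H$ has a singular continuous component and $D(\sigma_H)>\theta$.
\end{theorem}

In particular, for the spectrum $\mathbb Z$ the singular part always lives on a set of zero logarithmic capacity. Atomic measures have $D=0$, which agrees with \cite{BB}.

\subsection{Spectral measures}
Every measure $\nu=w\,dx+\nu_{\rm sing}$ with $\int(1+x^2)^{-1}d\nu<\infty$ is the spectral measure of a Hamiltonian on $[0,\infty)$. The corresponding singular part $\sigma_\nu$ is determined by $\nu$ up to equivalence, that is, mutual absolute continuity. If the logarithmic integral of $w$ converges, we consider the entropy function of Bessonov and Denisov \cite{BD},
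$$
K_\nu(y)=\log\mathcal P[\nu](iy)-\mathcal P[\log w](iy),
$$
where $\mathcal P$ is the Poisson integral. The next theorem gives the least growth of $K_\nu$ compatible with a given singular part.

\begin{theorem}\label{tK}
If $\nu$ has convergent logarithmic integral, then
\begin{equation}\label{eK}
D_\Omega(\sigma_\nu)\le\limsup_{y\to\infty}\frac{K_\nu(y)}{2\Omega(\log y)}.
\end{equation}
Conversely, every finite singular measure on a bounded interval $(0,\tau)$ is equivalent to $\sigma_\nu$ for some such $\nu$ giving equality in \eqref{eK}.
\end{theorem}

For $\Omega(r)=\log r$ we have $d_\Omega(E)=\card E$, and we obtain the following statement.

\begin{corollary}
If $K_\nu(y)\le(2p+o(1))\log\log y$, then $\sigma_\nu$ consists of at most $p$ atoms. If $p<1$, then the chain is thin, and $\det H>0$ a.e.\ on $\{s>0\}$.
\end{corollary}

By Theorem~\ref{tK}, the constant $2$ is exact, and singular continuous parts appear as soon as $\Omega(r)/\log r\to\infty$. The closest earlier result is due to Bessonov \cite{Be}. In his solution of Sakhnovich's factorization problem, he used the boundedness of $K_\nu$ to prove that $\det H>0$ a.e.\ if $\nu=w\,dx$, $w\asymp1$. A sufficient condition for thinness of a different kind is given in \cite[Theorem 5]{BB}.

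Our method also applies to measures which may have no absolutely continuous part.

\begin{proposition}\label{pT}
Suppose that for every $h>0$ there exists $C$ such that $\nu([x,x+h])\ge(2+|x|)^{-C}$, $x\in\mathbb R$. Then $D(\sigma_\nu|_{(0,b)})<\infty$ for every $b<\tau$.
\end{proposition}

\subsection{Arbitrary spectra}
Let again $L<\infty$. The spectrum determines $A$ up to a constant factor, and we set
$$
\omega_T(y)=\log|yA(iy)|-\tau y.
$$
No separation of the spectrum is assumed below.

\begin{theorem}\label{tA}
We have $D_\Omega(\sigma_H)\le\limsup_{y\to\infty}\omega_T(y)/\Omega(\log y)$. Conversely, every finite singular measure $\sigma$ on $(0,\tau)$ is equivalent to $\sigma_H$ for a diagonal Hamiltonian of type $\tau$ such that
$$
\limsup_{y\to\infty}\frac{\omega_T(y)-\log y}{\Omega(\log y)}\le D_\Omega(\sigma).
$$
\end{theorem}

Thus, the class of $\sigma$ occurs in a system for which $A(iy)e^{-\tau y}$ has at most polynomial growth if and only if $D(\sigma)<\infty$.

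The counting function $n_T(r)=\card(T\cap[-r,r])$ obeys the Weyl law $n_T(r)\sim2\tau r/\pi$, whatever the singular part is. Let $\alpha(T)$ be the infimum of $\alpha>0$ such that $n_T(r)=2\tau r/\pi+O(r^\alpha)$.

\begin{theorem}\label{tW}
We have $\dim_P\sigma_H\le\alpha(T)$. Conversely, every finite singular measure $\sigma$ on $(0,\tau)$ is equivalent to $\sigma_H$ for a diagonal Hamiltonian of type $\tau$ with $\alpha(T)=\dim_P\sigma$.
\end{theorem}

This is a theorem of Weyl--Berry type for arbitrary strings and canonical systems. For the Dirichlet Laplacian on an open subset of the line, the relation between the remainder and the Minkowski dimension of the boundary is classical \cite{LP}. For purely singular strings, dimensions enter already the leading term, see \cite{KN}.

We do not know whether every class with $D(\sigma)<1$ occurs when the spectrum is exactly $\mathbb Z$.

\subsection{Notation and organization of the paper}
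The signs $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to constant factors, and $B(x,\delta)=[x-\delta,x+\delta]$. The left and the right halves of an interval $I$ are $I^-$ and $I^+$.

In Section~\ref{s2} we relate the measure $m$ to the growth of $Y$ on the imaginary axis. The upper estimates on the singular part are proved in Section~\ref{s3}. The converse statements of Theorems~\ref{tK}, \ref{tA}, and \ref{tW} are proved in Section~\ref{s4}. Section~\ref{s5} contains the example with spectrum $\mathbb Z$.

\section{Solutions on the imaginary axis}\label{s2}

Fix $y>0$, and for $Y=Y(t,iy)$ set $f=|Y|^2$, $g=\Im(Y_1\overline{Y_2})$. The equation gives $f'=2yg$ and $g'=y\langle HY,Y\rangle=yf\tr(HQ)$, where the matrix $Q=\Re(YY^*)/f$ has trace $1$ and determinant $g^2/f^2$. The matrix $H-\operatorname{adj}Q$ is symmetric with zero trace, and hence,
$$
0\ge\det(H-\operatorname{adj}Q)=\det H+\det Q-\tr(HQ).
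$$
Thus,
\begin{equation}\label{ode}
f'=2yg,\qquad g'\ge y\bigl(g^2/f+s'^2f\bigr).
\end{equation}
In particular, $f$ and $g$ increase, $f\ge1$, and $g>0$ where $s>0$. With $\xi=g/f$ we have
\begin{equation}\label{en}
(\log g-2ys)'\ge y(\xi-s')^2/\xi\ge0.
\end{equation}
Let $e_y$ be the image of the measure $(\log g-2ys)'\,dt$ under $s$, restricted to $(0,\tau)$.

The first estimate in the next lemma is a local version of the oscillation bounds of \cite{BD}. The idea of applying such bounds at all scales comes from \cite{Be}. The second estimate is the source of the exact constants.

\begin{lemma}\label{local}
Let $\delta=1/y$.
\begin{enumerate}
\item[(i)] If $I=[x,x+\delta)\subset(0,\tau)$, then
$$
\Bigl(\frac{m(I^+)-m(I^-)}{m(I)}\Bigr)^2\lesssim e_y(I).
$$
\item[(ii)] If $B(x,2\delta)\subset(0,\tau)$ and $m(B(x,2\delta))=(1+\lambda)\,m(B(x,\delta))$, then
$$
e_y(B(x,2\delta))\ge2\log(1/\lambda)-8.
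$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We can assume that $\varepsilon=e_y(I)$ is small. Set $\Delta=s^{-1}(I)$, $X=y\int_\Delta\xi$. By \eqref{en}, $y\int_\Delta|\xi-s'|\le\sqrt{\varepsilon X}$. Since $y\int_\Delta s'=1$, we get $X\le3$. The identity
$$
(\log\xi)'=(\log g-2ys)'+2y(s'-\xi)
$$
now shows that $\xi=\xi_0(1+O(\sqrt\varepsilon))$ on $\Delta$ for some constant $\xi_0$. Furthermore, the integrals of $y\xi$ over $s^{-1}(I^\pm)$ are $1/2+O(\sqrt\varepsilon)$. Hence, $2y\xi_0m(I^\pm)=1+O(\sqrt\varepsilon)$.

(ii) Let the preimages of $[x-2\delta,x-\delta)$, $B(x,\delta)$, $(x+\delta,x+2\delta]$ have endpoints $t_0<t_1<t_2<t_3$ and lengths $m_-,m_0,m_+$. The integrals of $s'^2$ over the two outer intervals are at least $\delta^2/m_\pm$. By \eqref{ode}, the function $v=g^2/f$ satisfies
$$
v'\ge2ys'^2g,\qquad(\sqrt f\,)'=y\sqrt v,\qquad g'\ge ys'^2f.
$$
Integrating these relations over the first, the second, and the third interval, respectively, we obtain
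$$
v(t_1)\ge\frac{2y\delta^2}{m_-}g(t_0),\qquad f(t_2)\ge y^2m_0^2v(t_1),\qquad g(t_3)\ge\frac{y\delta^2}{m_+}f(t_2).
$$
Therefore, $g(t_3)/g(t_0)\ge m_0^2/(m_-m_+)\ge\lambda^{-2}$. Finally, $2y(s(t_3)-s(t_0))=8$.
\end{proof}

\begin{lemma}\label{global}
Let $0<a<b<\tau$. As $y\to\infty$,
\begin{enumerate}
\item[(i)] $e_y([a,b])\le2\omega_T(y)+O(1)$ if $L<\infty$;
\item[(ii)] $e_y([a,b])\le K_\nu(y)+O(1)$ in the conditions of Theorem~\ref{tK};
\item[(iii)] $e_y([a,b])\le C_b\log y$ in the conditions of Proposition~\ref{pT}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s(t_0)=1/y<a$. We estimate the increasing function $ge^{-2ys}$ from below at $t_0$, and from above on $\{s\le b\}$.

(i) By \eqref{ode}, $g(t_0)\ge y\int_0^{t_0}s'^2\ge1/(yL)$. Since $-B/A$ is a Herglotz function, $g(L)\le|AB(iy)|\lesssim y|A(iy)|^2$.

(ii) The Weyl solution $\Psi$ at $iy$ satisfies $|\det(Y,\Psi)|=1$ and $y\int_0^\infty\langle H\Psi,\Psi\rangle=\mathcal P[\nu](iy)$; here we take the Weyl function without a linear term. Since $\langle HY,Y\rangle\langle H\Psi,\Psi\rangle\ge\det H$, the Cauchy--Schwarz inequality gives
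\begin{equation}\label{low}
g(t_0)\,\mathcal P[\nu](iy)\ge(ys(t_0))^2=1.
\end{equation}
Next, the function $F(z)=\int_0^t\langle HY(\cdot,z),Y(\cdot,iy)\rangle$ belongs to the Cartwright class and has type at most $s(t)$. Moreover, $F(iy)=g(t)/y$, and $\|F\|^2_{L^2(\nu)}\le\pi F(iy)$. By the Jensen inequality,
$$
2\log F(iy)-2ys(t)\le\mathcal P[\log|F|^2](iy)\le\log\frac{F(iy)}{y}-\mathcal P[\log w](iy).
$$
Thus, $\log g-2ys\le-\mathcal P[\log w](iy)$.

(iii) Fix $h$ such that $2h(b+1)<\pi$, and let $F$ be as above, with $s(t)\le b$. There are an integer $k=k(b)$ and points $x_n\in[2nh,(2n+1)h]$ such that $|F(x_n)|\lesssim(1+|n|)^k\|F\|_{L^2(\nu)}$. By the Duffin--Schaeffer theorem \cite{DS}, the supremum on $\mathbb R$ of a function of type at most $b+1$ is bounded by a constant times its supremum on such a sequence. Applying this to $F(z)(z^{-1}\sin(z/k))^k$, we get $F(iy)\lesssim y^ke^{ys(t)}\|F\|_{L^2(\nu)}$, that is, $ge^{-2ys}\lesssim y^{2k+1}$. It remains to use \eqref{low} and the estimate $\mathcal P[\nu](iy)\lesssim y$.
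\end{proof}

\section{The size of the singular part}\label{s3}

Denote by $I_k(x)$ the dyadic interval of length $2^{-k}$ containing $x$. The following lemma adapts the martingale proof of Kakutani's dichotomy, see \cite[Section VII.6]{Sh}.

\begin{lemma}\label{heavy}
Let $W_k>0$, $\limsup W_{k+1}/W_k<2$, and suppose that $e_{2^k}([a,b])=O(W_k)$ whenever $0<a<b<\tau$. Then for $\sigma_H$-a.e.\ $x$ we have $m(I_k(x))>1/(k^2W_k)$ for all large $k$.
\end{lemma}

\begin{proof}
We work on a dyadic interval whose closure lies in $(0,\tau)$. Define $\zeta_k$ by $m(I_{k+1}(x))=(1+\zeta_k(x))\,m(I_k(x))/2$. The function $\zeta_k^2$ is constant on every dyadic interval of length $2^{-k}$ and equals the $m$-mean of $\zeta_k$ there. Let $\chi_k$ be the indicator of the set where $m(I_k(x))\le1/(k^2W_k)$. By Lemma~\ref{local}(i), $\int\chi_k\zeta_k^2\,dm\lesssim k^{-2}$. Hence, the martingale $\sum\chi_k(\zeta_k-\zeta_k^2)$ is bounded in $L^2(m)$, and the series $\sum\chi_k\zeta_k$ converges $m$-a.e.

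At a point of convergence, $\chi_k\zeta_k\to0$. By the condition on $W_k$, for large $k$ the equality $\chi_k=1$ then implies that $\chi_{k+1}=1$. So, $\chi_k(x)$ is eventually constant. If this constant is $1$, then the sequence $2^km(I_k(x))\lesssim\exp\sum_{j<k}\zeta_j(x)$ is bounded. However, this sequence tends to infinity $\sigma_H$-a.e.
\end{proof}

\begin{lemma}\label{cover}
Suppose that $e_y([a,b])\le(2\theta+o(1))\,\Omega(\log y)$ whenever $0<a<b<\tau$. Then $D_\Omega(\sigma_H)\le\theta$.
\end{lemma}

\begin{proof}
Let the intervals $[a_n,b_n]$ exhaust $(0,\tau)$. The function $\Omega$ grows at most polynomially. By Lemma~\ref{heavy}, for some $C$ the measure $\sigma_H$ is carried by the increasing union of the compact sets
$$
E_n=\bigl\{x\in[a_n,b_n]:\ m(B(x,\delta))\ge(\log(1/\delta))^{-C},\ 0<\delta<1/n\bigr\}.
$$
Fix $n$ and $\eta\in(0,1)$. Let $r=\log(1/\delta)$ be large, and let $x_1,\dots,x_{\cN}\in E_n$ have mutual distances at least $\delta$. For $3\le j\le\eta r$ set $\delta_j=2^{-j}\delta$ and
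$$
1+\lambda_{ij}=m(B(x_i,2\delta_j))/m(B(x_i,\delta_j)).
$$
The sum $\sum_j\log(1+\lambda_{ij})$ telescopes and is $O(\log r)$, uniformly in $i$. Hence, for every $i$ we have $\lambda_{ij}>r^{\eta-1}$ only for $O(r^{1-\eta}\log r)=o(r)$ values of $j$. Consequently, there exists $j$ such that $\lambda_{ij}\le r^{\eta-1}$ for at least $(1-\eta)\cN$ values of $i$. The intervals $B(x_i,2\delta_j)$ are disjoint, and Lemma~\ref{local}(ii) with $y=1/\delta_j$ gives
$$
(1-\eta)\,\cN\,\bigl(2(1-\eta)\log r-8\bigr)\le(2\theta+o(1))\,\Omega((1+\eta)r).
$$
Letting $r\to\infty$ and then $\eta\to0$, we obtain $d_\Omega(E_n)\le\theta$.
\end{proof}

Lemmas~\ref{global} and \ref{cover} prove the first statements of Theorems~\ref{tK} and \ref{tA}. Applied to $H$ truncated at type $b$, they prove Proposition~\ref{pT}. If $T=\mathbb Z$, then $A(z)=c\sin\pi z$ and $\omega_T(y)=\log y+O(1)$, which gives the first statement of Theorem~\ref{tZ}.

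Finally, if $\alpha(T)<\alpha<1$, then
$$
\omega_T(y)=\int_1^\infty\Bigl(n_T(r)-\frac{2\tau r}\pi\Bigr)\frac{y^2\,dr}{r(r^2+y^2)}+O(\log y)=O(y^\alpha).
$$
Let $\alpha'>\alpha$. By Lemma~\ref{heavy} with $W_k=2^{\alpha k}$, the measure $\sigma_H$ is carried by the sets $\{x:m(B(x,\delta))\ge\delta^{\alpha'},\ \delta<1/n\}$, whose upper box dimension is at most $\alpha'$. This proves the first statement of Theorem~\ref{tW}.

\section{Hamiltonians with prescribed singular part}\label{s4}

Denote by $M(z)$ the fundamental matrix of the system at the point $L$. To estimate it, we use a change of basis depending on $t$ and $|z|$, as in \cite{Rom2,BD}.

\begin{lemma}\label{model}
Let a finite singular measure $\sigma$ be carried by the union of increasing non-empty compact sets $E_n\subset(0,\tau)$, and let $y_n\uparrow\infty$. There exists a diagonal Hamiltonian of type $\tau$ on a finite interval such that $\sigma_H$ is equivalent to $\sigma$ and, for large $y\in[y_n,y_{n+1})$,
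\begin{align}
\log\|M(iy)\|-\tau y&\le(1+o(1))\,\cN(E_n,\delta)\log\log y,\label{m1}\\
|n_T(y)-2\tau y/\pi|&\lesssim\cN(E_n,\delta)\log y.\label{m2}
\end{align}
Here $\delta=y^{-1}(\log y)^{-1+o(1)}$ depends only on $y$ and $\tau$.
\end{lemma}

\begin{proof}
The function
$$
\varphi(x)=\frac1{x\log(100\tau/x)\,(\log\log(100\tau/x))^2},\qquad0<x\le\tau,
$$
is summable, and $-1\le x\varphi'/\varphi<0$. Define $\delta$ by $\varphi(\delta)=y$. Let $\sigma_n$ be a positive multiple of $\sigma|_{E_n}$, so small that $\|\sigma_n\|\le2^{-n}/y_n$ and $\int(\varphi(x)+\varphi(\tau-x))\,d\sigma_n\le2^{-n}$. Set
$$
\sigma'=\sum_n\sigma_n,\qquad\rho(x)=1+\int\varphi(|x-x'|)\,d\sigma'(x').
$$
Parametrizing $[0,\tau]$ by the measure $(\rho+\rho^{-1})\,dx+d\sigma'$, we obtain a diagonal Hamiltonian such that the images of $H_{11}\,dt$ and $H_{22}\,dt$ under its type function $s$ are $\rho\,dx+d\sigma'$ and $\rho^{-1}dx$. Then $\sigma_H=\sigma'$.

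Given $y\in[y_n,y_{n+1})$, set $\cN=\cN(E_n,\delta)$, $\sigma''=\sigma_1+\dots+\sigma_n$, and
$$
h(x)=1+\int\min\bigl(y,\varphi(|x-x'|)\bigr)\,d\sigma''(x').
$$
Then $1\le h\le\rho$, $h(0),h(\tau)\le2$, and $|h'|/h\le1/\max(\delta,\dist(\cdot,E_n))$. The set $\{\dist(\cdot,E_n)\le\delta\}$ has length at most $4\delta\cN$, and every larger value of the distance is taken at most $2\cN$ times. Therefore,
\begin{equation}\label{hv}
\int_0^\tau\min\Bigl(\frac{|h'|}{2h},\frac{h'^2}{8yh^2}\Bigr)\le\cN\Bigl(\log\frac1{y\delta}+3\Bigr),\qquad\int_0^\tau\frac{|h'|}h\lesssim\cN\log y.
\end{equation}
Up to a term of mass $O(1/y)$, the measure $(\rho-h)\,dx+d\sigma'$ is the integral against $d\sigma''(x')$ of measures of bounded mass supported on $B(x',\delta)$. On $B(x',\delta)$ we have $h\ge y\sigma''(B(x',\delta))/2$. Since $E_n$ is covered by $\cN$ intervals of length $\delta$, we get
\begin{equation}\label{V}
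V:=y\int\frac{(\rho-h)\,dx+d\sigma'}h\lesssim1+\int\frac{d\sigma''(x')}{\sigma''(B(x',\delta))}\lesssim\cN.
\end{equation}

Now we consider $h$ as a function of $t$. For any solution $Y$, the vector $Z=(h^{1/2}Y_1,h^{-1/2}Y_2)^T$ satisfies
$$
Z'=\begin{pmatrix}\gamma&zb\\-za&-\gamma\end{pmatrix}Z,\qquad a=\frac{H_{11}}h,\quad b=hH_{22},\quad\gamma=\frac12\,\frac{d\log h}{dt}.
$$
Here $0\le s'-b\le a-s'$ and $y\int(a-s')\,dt=V$. For $z=iy$, the Hermitian part of this matrix has norm
$$
\sqrt{\gamma^2+y^2(a+b)^2/4}\le ys'+y(a-s')+\min\Bigl(|\gamma|,\frac{\gamma^2}{2ys'}\Bigr),
$$
and \eqref{m1} follows from \eqref{hv} and \eqref{V}.

For $z=\pm y$, the Pr\"ufer angle of $Z=|Z|(\sin\vartheta,\cos\vartheta)^T$, $\vartheta(0)=0$, satisfies $\vartheta'=z(a\sin^2\vartheta+b\cos^2\vartheta)+\gamma\sin2\vartheta$. Hence, $|\vartheta(L)-z\tau|\le V+\int|\gamma|\lesssim\cN\log y$. The number of points of $T$ between $0$ and $z$ is $|\vartheta(L)|/\pi+O(1)$, and \eqref{m2} follows.
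\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{tK}, \ref{tA}, and \ref{tW}]
We can assume that $\sigma\ne0$. Choose compact sets $E_j'\subset(0,\tau)$ such that $\sigma(\mathbb R\setminus E'_j)\le2^{-j}$ and $d_\Omega(E_j')\le D_\Omega(\sigma)+1/j$. The sets $E_n=\bigcap_{j\ge n}E'_j$ exhaust $\sigma$, and $d_\Omega(E_n)\le D_\Omega(\sigma)$; we discard the empty ones. If $y_n$ grow rapidly enough, then \eqref{m1} gives
$$
\limsup_{y\to\infty}\frac{\log\|M(iy)\|-\tau y}{\Omega(\log y)}\le D_\Omega(\sigma).
$$
This proves Theorem~\ref{tA}. The same argument with the upper box dimension and \eqref{m2} proves Theorem~\ref{tW}.

Next, extend $H$ to $[L,\infty)$ by a multiple of the identity. The spectral measure of the extended system is $\nu=|\mathcal E|^{-2}dx$, where $\mathcal E=B-iA$. Its Weyl function is $\pm\widetilde{\mathcal E}/\mathcal E$, where $\widetilde{\mathcal E}$ is formed in the same way from the other column of $M$. Since $\mathcal P[\log|\mathcal E|](iy)=\log|\mathcal E(iy)|-\tau y$, we have
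$$
K_\nu(y)\le\log|\mathcal E\widetilde{\mathcal E}(iy)|-2\tau y\le2\bigl(\log\|M(iy)\|-\tau y\bigr)+O(1).
$$
This proves Theorem~\ref{tK}.
\end{proof}

\section{The spectrum $\mathbb Z$}\label{s5}

The construction of Section~\ref{s4} does not control individual eigenvalues, so now we start from the spectral side. Let $\nu_n>0$,
\begin{equation}\label{reg}
\sum_{n\in\mathbb Z}\frac{\nu_n+\nu_n^{-1}}{1+n^2}<\infty.
\end{equation}
The functions $\pi^{-1}\sin\pi z\sum_n(-1)^nc_n/(z-n)$, $c\in\ell^2(\nu)$, form the de Branges space $\mathcal H$ of a system on a finite interval with spectrum $\mathbb Z$, see \cite[Section 1]{BB}. We identify $\mathcal H$ with $\ell^2(\nu)$.

Multiplication by the indicators of the sets $s^{-1}(X)$ in $L^2(H)$ induces a projection-valued measure $P(X)$ in $\mathcal H$, and $P(X)=0$ if $m(X)=0$. By the ordering theorem and the Krein--de Branges formula, $P([0,a])\mathcal H$ consists of all elements of $\mathcal H$ of type at most $a$.

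In \cite{BB}, an atom of $P$ is produced by a factorization of $\sin\pi z$. We use a Cantor family of such factorizations, corrected by rational factors which imitate the Haar system.

\subsection{A sufficient condition}
The following lemma uses a dyadic summation of Rademacher--Menshov type.

\begin{lemma}\label{tree}
Suppose that to every dyadic interval $I\subset[0,1]$ there corresponds an interval $\Delta_I$, and that $\Delta_{I^-}$, $\Delta_{I^+}$ are disjoint subsets of $\Delta_I$. Let $U:L^2(0,1)\to\mathcal H$ be an isometry, and set
$$
R_d=\sum_{|I|=2^{-d}}\|(1-P(\Delta_I))U\mathbf1_I\|^2.
$$
If $\sum_d\sqrt{R_d}<\infty$, then there exists a unit vector $v\in\mathcal H$ such that $\|P(\Delta_I)v\|^2=|I|$ for all $I$.
\end{lemma}

\begin{proof}
Set $v_d=\sum_{|I|=2^{-d}}P(\Delta_I)U\mathbf1_I$. In the sum
$$
v_d-v_{d+1}=\sum_{|I|=2^{-d}}\sum_\pm P(\Delta_I\setminus\Delta_{I^\pm})U\mathbf1_{I^\pm}
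$$
the terms with different $I$ are orthogonal. Hence, $\|v_d-v_{d+1}\|^2\le2R_{d+1}$, and $v_d$ converge to some $v$. It remains to note that $\|v_d\|^2=1-R_d$ and $\|P(\Delta_I)v_d\|^2=|I|+O(R_d)$ for $2^{-d}\le|I|$.
\end{proof}

\subsection{A family of factorizations}
Fix $\eta\in(0,1/2)$. For $j\ge1$ choose odd integers $p_j\ge101$ and $\beta_j$, and positive integers $l_j$, such that
$$
p_j\asymp j^\eta,\qquad\beta_j\asymp j^{1+\eta},\qquad l_j\asymp j^{\eta/2}.
$$
Choose also an even integer $q_0$, and set
$$
\varepsilon_0=2/q_0,\qquad\varepsilon_j=l_j/\beta_j,\qquad n_j=p_jq_{j-1}/2,\qquad q_j=2\beta_jn_j.
$$
We take $q_0$ and $\beta_j$ so large that $\sum_{j\ge0}\varepsilon_j<\eta/10$. All constants below may depend on these sequences. Note that
\begin{equation}\label{q}
\log q_j\sim(1+2\eta)\,j\log j.
\end{equation}

Let $\alpha_0=\alpha_0'=1-1/q_0$, and let $\alpha_j=n_j/q_j$, $\alpha_j'=1-\alpha_j-\varepsilon_j$ for $j\ge1$. Set
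$$
C_j(z)=\frac{\Gamma(\alpha_j)\Gamma(\alpha'_j)}{\Gamma(\alpha_j-z/q_j)\Gamma(\alpha'_j+z/q_j)}.
$$
The zero set $\Lambda_j=\{(\alpha_j+k)q_j,\,-(\alpha_j'+k)q_j\}_{k\ge0}$ consists of non-zero integers lying within $q_j/8$ of $q_j\mathbb Z$. For $j\ge1$ its points are odd multiples of $n_j$, and hence of $q_i/2$ for every $i<j$. Thus,
\begin{equation}\label{sep}
\dist(\Lambda_i,\Lambda_j)\ge3q_i/8,\qquad i<j.
\end{equation}
By the functional equation, the reflection formula, and the Stirling formula, uniformly in $j\ge1$ we have
\begin{gather}
C_j(z)=(1-z/n_j)\exp O(|z|/q_j),\qquad|z|\le q_j/2,\label{C1}\\
|C_j(z)|\asymp\beta_j\Bigl|\frac z{q_j}\Bigr|^{\varepsilon_j}\min\Bigl(1,\frac{\dist(z,\Lambda_j)}{q_j}\Bigr)e^{\pi|\Im z|/q_j},\qquad|z|\ge q_j/2.\label{C2}
\end{gather}
For $j=0$, estimate \eqref{C2} holds with $1/|z|$ in place of $\beta_j$. We also use the factors
$$
r_j(z)=\frac{1-2z/n_j}{1-z/n_j}=2+\frac{n_j}{z-n_j}.
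$$
They equal $\exp O(|z|/n_j)$ for $|z|\le n_j/4$, and $2\exp O(n_j/|z|)$ for $|z|\ge2n_j$.

Enumerate the dyadic intervals by $I_1=[0,1]$, $I_{2j}=I_j^-$, $I_{2j+1}=I_j^+$, and let $u_j$ be the midpoint of $I_j$. The points $u_1,\dots,u_{j-1}$ cut $[0,1]$ into {\it cells of order $j$}. These cells have lengths $\asymp1/j$, and $I_j$ is one of them. Hence, if $k$ is the least index such that $u<u_k<u'$, then $u\in I_k^-$ and $u'\in I_k^+$.

For $u\in(0,1)\setminus\{u_j\}_{j\ge1}$ set
\begin{gather*}
\kappa(u)=\frac\pi{q_0}+\sum_{u_j<u}\frac\pi{q_j},\qquad Q(u,z)=C_0(z)\prod_{u_j<u}C_j(z),\\
G(u,z)=Q(u,z)\prod_{j:\,u\in I_j^+}r_j(z),\qquad S(u,z)=\frac{\sin\pi z}{\pi z\,Q(u,z)}\prod_{j:\,u\in I_j^-}r_j(z).
\end{gather*}
The poles cancel, so that $G$ and $S$ are entire in $z$, and $G(u,0)=S(u,0)=1$.

Let $q_{N-1}/2\le|z|<q_N/2$. Any product of the factors $C_j$, $r_j$ with $j>N$ has modulus $\asymp1$; we use this below without mention. For $1\le j\le N$ we have $|C_j|+|C_jr_j|\lesssim\beta_j|z|^{\varepsilon_j}e^{\pi|\Im z|/q_j}$. By \eqref{q}, $C^N\beta_1\cdots\beta_N=|z|^{(1+\eta)/(1+2\eta)+o(1)}$ for any constant $C$. Therefore,
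\begin{equation}\label{G}
|G(u,z)|\lesssim(1+|z|)^{-\eta/3}e^{\kappa(u)|\Im z|}.
\end{equation}
The entire function $S_0(z)=\sin\pi z/(\pi z\prod_{j\ge0}C_j(z))$ is real on the real line and belongs to the Cartwright class. Counting its zeros, we see that its type is $\pi-\sum_{j\ge0}\pi/q_j$. As above,
\begin{equation}\label{S}
|S(u,z)|\lesssim(1+|z|)\,|S_0(z)|\exp\Bigl(|\Im z|\sum_{u_j>u}\frac\pi{q_j}\Bigr).
\end{equation}

\subsection{The points $n_j$}
Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the norms in the variable $u\in(0,1)$. Let $\gamma_j$ be the product of the factors of $G(u,n_j)$ with indices less than $j$, for $u\in I_j$. It does not depend on $u\in I_j$. Set
$$
\nu_{n_j}=\gamma_j^{-2}|I_j|^{-1},\qquad h_j=\operatorname{sign}\gamma_j\cdot|I_j|^{-1/2}\bigl(\mathbf1_{I_j^-}-\mathbf1_{I_j^+}\bigr).
$$

\begin{lemma}\label{special}
We have $1\lesssim\nu_{n_j}\lesssim jn_j^{2-2\varepsilon_0}$, and
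$$
\|\nu_{n_j}^{1/2}G(\cdot,n_j)-h_j\|_2+\|(-1)^{n_j}\nu_{n_j}^{-1/2}S(\cdot,n_j)-h_j\|_2\lesssim1/j.
$$
\end{lemma}

\begin{proof}
Since $n_j/n_{j+1}\lesssim1/j$, estimate \eqref{C1} gives $G(u,n_j)=\mp\gamma_j\exp O(1/j)$ for $u\in I_j^\pm$. Furthermore,
$$
G(u,z)S(u,z)=\frac{\sin\pi z}{\pi z}\prod_{i:\,u\in I_i}r_i(z).
$$
The value of $r_j(z)\sin\pi z/(\pi z)$ at $n_j$ is $(-1)^{n_j}$. Hence, for $u\in I_j$ and $z=n_j$ the right-hand side equals $(-1)^{n_j}|I_j|^{-1}\exp O(1/j)$. This proves the required $L^2$ estimate on $I_j$.

By \eqref{sep} and \eqref{C2},
$$
|C_i(n_j)|\gtrsim\beta_i(n_j/q_i)^{\varepsilon_i}\gtrsim\beta_ie^{\varepsilon_ij},\qquad1\le i<j,
$$
because $n_j/q_i\ge e^{j-i}$ and $i\varepsilon_i\lesssim1$. Also, $r_i(n_j)\ge2$. Together with \eqref{G} and the estimate for $C_0$, this gives $n_j^{\varepsilon_0-1}\lesssim|\gamma_j|\lesssim1$, and the bounds on $\nu_{n_j}$ follow.

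Let $u$ lie to the left of $I_j$. Then $S(u,n_j)=0$. Set $\mathcal B=\{i<j:u<u_i<u_j\}$, $k=\min\mathcal B$, $b=\card\mathcal B$. The factors $r_i$ with $i<k$ are the same in $G(u,n_j)$ and in $\gamma_j$, and $G(u,n_j)$ contains at most $\log_2(j/k)+1$ factors $r_i$ with $k\le i<j$. Since $\beta_i\to\infty$, we obtain
$$
\Bigl|\frac{G(u,n_j)}{\gamma_j}\Bigr|\lesssim\frac jk\prod_{i\in\mathcal B}\frac1{|C_i(n_j)|}\lesssim\frac{2^{-b}je^{-\varepsilon_kj}}{k\beta_k}\lesssim\frac{2^{-b}}{jk\beta_k\varepsilon_k^2}\asymp\frac{2^{-b}}j.
$$
Every value of $b$ corresponds to one cell of order $j$. Hence, the $L^2$ norm of $\nu_{n_j}^{1/2}G(\cdot,n_j)$ to the left of $I_j$ is $O(1/j)$.

To the right of $I_j$ we have $G(u,n_j)=0$. The same estimate, with $\mathcal B=\{i<j:u_j<u_i<u\}$, holds there for $S(u,n_j)/S(u',n_j)$, where $u'\in I_j^+$.
\end{proof}

\subsection{The other integers}
For a finite non-empty set $\mathcal B$ of non-negative integers, set $\Lambda_{\mathcal B}=\bigcup_{j\in\mathcal B}\Lambda_j$, $C_{\mathcal B}=\prod_{j\in\mathcal B}C_j$, and
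$$
\Theta_{\mathcal B}(n)=\prod_{j\in\mathcal B}\frac{q_j}{\max(1,\dist(n,\Lambda_j))},\qquad M_{\mathcal B}=c_0\prod_{j\in\mathcal B,\ j>\min\mathcal B}c_0\log q_j,
$$
where $c_0$ is a large absolute constant.

\begin{lemma}\label{count}
If $\lambda$ is an odd multiple of $q_{\max\mathcal B}/2$, then
$$
\sum_{n\in\Lambda_{\mathcal B},\ |n-\lambda|\le x}\Theta_{\mathcal B}(n)\le M_{\mathcal B}\,x,\qquad x>0.
$$
\end{lemma}

\begin{proof}
We use induction on $\card\mathcal B$. Let $j=\max\mathcal B$, $\mathcal B'=\mathcal B\setminus\{j\}$, $M_\emptyset=0$. If $x\le q_j/4$, then all $n$ in the sum are at distance at least $q_j/8$ from $\Lambda_j$, and the sum is at most $8M_{\mathcal B'}x$.

If $x>q_j/4$, we group the terms according to the nearest point $\lambda'\in\Lambda_j$. There are $O(x/q_j)$ groups. By \eqref{sep}, $\Theta_{\mathcal B}(\lambda')\le3^{\card\mathcal B'}q_j$. The other terms of a group are $q_j\Theta_{\mathcal B'}(n)/|n-\lambda'|$, with $n\in\Lambda_{\mathcal B'}$, $1\le|n-\lambda'|\le q_j$. Splitting this range dyadically and using the induction hypothesis at $\lambda'$, we bound their sum by $O(q_jM_{\mathcal B'}\log q_j)$. The lemma follows if $c_0$ is large.
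\end{proof}

Set $X_N=\{n\in\mathbb Z:q_{N-1}/2\le|n|<q_N/2,\ n\ne n_N\}$, $N\ge1$. For $n\in X_N$ define
$$
a_n=\|G(\cdot,n)\|_1+\frac1{|n|},\qquad b_n=\|S(\cdot,n)\|_1+\frac1{|n|},\qquad\nu_n=\frac{b_n}{a_n}.
$$

\begin{lemma}\label{generic}
If $c=\eta/10$, then $\sum_NN^c\sum_{n\in X_N}a_nb_n<\infty$.
\end{lemma}

\begin{proof}
The terms $n^{-2}$ and $\|G(\cdot,n)\|_1/|n|$ are summable with the weight $N^c$ by \eqref{G} and \eqref{q}. We estimate the two remaining terms.

The set $X_N$ does not meet $\Lambda_j$ for $j\ge N$. On $X_N$, both $|r_N(n)|$ and $1/|C_N(n)|$ are $O(\psi_N(n))$, where $\psi_N(n)=1+n_N/|n-n_N|$. Let $\max\mathcal B<N$. We apply Lemma~\ref{count} on dyadic ranges, with $\lambda=q_{N-1}/2$ and with $\lambda=n_N$. Since $\log(q_N/q_{N-1})\lesssim\log2N$ and $\log n_N\lesssim N\log2N$, we get
\begin{equation}\label{sums}
\begin{split}
\sum_{n\in X_N\cap\Lambda_{\mathcal B}}\frac{\Theta_{\mathcal B}(n)}{|n|}&\lesssim M_{\mathcal B}\log2N,\\
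\sum_{n\in X_N\cap\Lambda_{\mathcal B}}\frac{\Theta_{\mathcal B}(n)\psi_N(n)}{|n|}&\lesssim M_{\mathcal B}\,N\log2N.
\end{split}
\end{equation}
Furthermore, $\log q_j=o(\beta_j)$, and hence, for every constant $C$,
\begin{equation}\label{MB}
M_{\mathcal B}\prod_{j\in\mathcal B,\ j>\min\mathcal B}\frac C{\beta_j}\lesssim2^{-\card\mathcal B}.
\end{equation}

{\bf The term $\|S(\cdot,n)\|_1/|n|$.} Fix $u$ and set $\mathcal B=\{0\}\cup\{1\le j<N:u_j<u\}$. The function $S(u,\cdot)$ vanishes on $X_N\setminus\Lambda_{\mathcal B}$. It contains at most one of the factors $r_N$ and $1/C_N$, and its factors $r_j$ with $j<N$ contribute $O(N)$. Hence, on $X_N\cap\Lambda_{\mathcal B}$ we have, by \eqref{C2},
$$
|S(u,n)|\lesssim\frac{N\psi_N(n)}{|nC'_{\mathcal B}(n)|}\lesssim N\psi_N(n)\,|n|^{-\varepsilon_0}\,\Theta_{\mathcal B}(n)\prod_{j\in\mathcal B,\ j>0}\frac C{\beta_j}.
$$
By \eqref{sums} and \eqref{MB}, $\sum_{X_N}|S(u,n)/n|\lesssim N^3q_{N-1}^{-\varepsilon_0}$ uniformly in $u$. This is summable with the weight $N^c$.

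{\bf The term $\|G(\cdot,n)\|_1\|S(\cdot,n)\|_1$.} For $n\in X_N$, the product $G(u,n)S(u',n)$ vanishes unless $u<u'$ and $n\in\Lambda_{\mathcal B}$, where now $\mathcal B=\{1\le j<N:u<u_j<u'\}$. Set $k=\min\mathcal B$, $b=\card\mathcal B$.

We count the factors $r_j$, $j<N$, in this product. Every $I_j\supsetneq I_k$ gives exactly one. The intervals $I_j\subset I_k$ give at most $\log_2(N/k)+1$ factors for each of the points $u,u'$. Altogether they contribute $O(N^2/k)$. The index $N$ gives at most one factor, $r_N$ or $1/C_N$, and this happens only if $I_N$ meets $[u,u']$. Thus,
$$
|G(u,n)S(u',n)|\lesssim\frac{N^2}k\,\frac{\psi_N(n)}{|nC_{\mathcal B}'(n)|}\lesssim\frac{N^2e^{-\varepsilon_kN}}k\,\frac{\psi_N(n)\Theta_{\mathcal B}(n)}{|n|}\prod_{j\in\mathcal B}\frac C{\beta_j},
$$
and $\psi_N$ can be omitted unless $|u_N-u_k|\lesssim b/N$.

Given $N$, $k$, and $b$, there are at most $b$ sets $\mathcal B$. For each of them, $(u,u')$ runs over a product of two cells of order $N$, which has area $O(N^{-2})$. By \eqref{sums} and \eqref{MB}, the triple $(N,k,b)$ contributes to $\sum_{X_N}\|G(\cdot,n)\|_1\|S(\cdot,n)\|_1$ at most a constant times
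$$
\frac{b\,2^{-b}}{k\beta_k}\,e^{-\varepsilon_kN}\log2N,
$$
with an additional factor $N$ if $|u_N-u_k|\lesssim b/N$. For fixed $k$ and $b$, the latter condition holds only for $O(b)$ values of $N$ in every range $2^d\le N<2^{d+1}$, because the corresponding points $u_N$ are $2^{-d}$ apart. Therefore, the total sum with the weight $N^c$ is bounded by a constant times
$$
\sum_k\frac1{k\beta_k}\sum_{d\ge0}(d+1)2^{(1+c)d}e^{-\varepsilon_k2^d}\lesssim\sum_k\frac{\varepsilon_k^{-1-2c}}{k\beta_k}\asymp\sum_kk^{(1+\eta/2)(1+\eta/5)-2-\eta}.
$$
The last series converges.
\end{proof}

\subsection{End of the proof of Theorem~\ref{tZ}}
Set $\nu_n=1$ for $|n|<q_0/2$. Now $\nu_n$ is defined for all $n\in\mathbb Z$. For $n\in X_N$ we have
$$
a_n^2\nu_n=b_n^2/\nu_n=a_nb_n,\qquad a_n,b_n\ge1/|n|.
$$
So, Lemmas~\ref{special} and \ref{generic} imply \eqref{reg}.

Define an isometry $U:L^2(0,1)\to\ell^2(\nu)$ by
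$$
(Uf)(0)=\int_0^1f,\qquad(Uf)(n_j)=\nu_{n_j}^{-1/2}\int_0^1fh_j,
$$
and $(Uf)(n)=0$ for the other $n$. For a dyadic interval $I$, let $\Delta_I=[\kappa_I^-,\kappa_I^+]$ be the smallest closed interval containing the values of $\kappa$ on $I$. The intervals $\Delta_{I_j^-}$ and $\Delta_{I_j^+}$ are separated by a gap of length $\pi/q_j$. Set
$$
G_I(z)=\int_IG(u,z)\,du,\qquad S_I(z)=\int_IS(u,z)\,du,\qquad\Phi_I(n)=\frac{(-1)^nS_I(n)}{\nu_n}.
$$
We claim that
\begin{equation}\label{close}
\sum_{|I|=2^{-d}}\bigl(\|G_I-U\mathbf1_I\|^2_{\ell^2(\nu)}+\|\Phi_I-U\mathbf1_I\|^2_{\ell^2(\nu)}\bigr)\lesssim2^{-cd}.
\end{equation}
Indeed, $\sum_{|I|=2^{-d}}|\int_If|^2\le\min(\|f\|_1^2,2^{-d}\|f\|_2^2)$ for every $f$. By Lemma~\ref{special}, the points $n_j$ and the points $|n|<q_0/2$ contribute $O(2^{-d})$. If $n\in X_N$, then $|G(\cdot,n)|$ and $|S(\cdot,n)|$ are comparable to functions constant on the cells of order $N+1$, and hence satisfy $\|f\|_2^2\lesssim N\|f\|_1^2$. Such a point contributes at most a constant times
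$$
\min(1,N2^{-d})\,a_nb_n\le2^{-cd}N^ca_nb_n.
$$
Now \eqref{close} follows from Lemma~\ref{generic}.

By \eqref{G}, the function $G_I$ has type at most $\kappa_I^+<\pi$ and is represented by its Lagrange series at the integers. Hence, $G_I\in P([0,\kappa_I^+])\mathcal H$.

By \eqref{S}, the function $S_I$ has type at most $\pi-\kappa_I^-$. If $F\in\mathcal H$ has type less than $\kappa_I^-$, then $FS_I$ has type less than $\pi$ and is summable on $\mathbb Z$. By the Plancherel--P\'olya theorem \cite[Section 10.6]{Bo}, $FS_I\in L^1(\mathbb R)$, and the Poisson summation formula gives
$$
\langle F,\Phi_I\rangle=\sum_{n\in\mathbb Z}(-1)^nF(n)S_I(n)=0.
$$
Hence, $P([0,\kappa_I^-))\Phi_I=0$. It follows that
$$
\|(1-P(\Delta_I))U\mathbf1_I\|^2\le\|G_I-U\mathbf1_I\|^2+\|\Phi_I-U\mathbf1_I\|^2.
$$

By \eqref{close} and Lemma~\ref{tree}, there exists $v\in\mathcal H$ such that $\|P(\cdot)v\|^2$ is the image $\sigma$ of the Lebesgue measure under $\kappa$. The measure $\sigma$ is continuous and is supported inside $(0,\pi)$. It is singular, because
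$$
\sum_{|I|=2^{-d}}|\Delta_I|=\sum_{j\ge2^d}\pi/q_j\to0.
$$
Since $\sigma\ll m$, we conclude that $\sigma\ll\sigma_H$.

Finally, a compact set $E$ meets at least $2^d\sigma(E)$ of the intervals $\Delta_I$, $|I|=2^{-d}$, and their mutual distances exceed $\pi/q_{2^d}$. By \eqref{q}, $d(E)\ge\sigma(E)/(1+2\eta)$. Therefore,
$$
D(\sigma_H)\ge D(\sigma)\ge\frac1{1+2\eta},
$$
which exceeds $\theta$ for small $\eta$. \qed

\end{document}
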